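\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\otyp}{\mathsf{o}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lf}{\mathsf{f}}
\newcommand{\lp}{\mathsf{p}}
\newcommand{\val}{\mathit{val}}
\newcommand{\pa}{\mathit{par}}
\newcommand{\env}{\mathit{env}}
\newcommand{\bind}{\mathit{bind}}
\newcommand{\spn}{\mathit{span}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\src}{\mathit{src}}

\title{Unboundedness for Recursion Schemes:\\ Computing the Height of the Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

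\begin{document}
\maketitle

\begin{abstract}
The unboundedness problem asks whether a higher-order recursion scheme can produce arbitrarily many occurrences of a letter.
It is decidable, but the known procedures estimate the number of occurrences only up to a tower of exponentials.
We determine the true height of this tower.
For every higher-order tree transducer, possibly nondeterministic and possibly unsafe, the maximal output size on inputs of size at most $n$ is either bounded, or lies between $\exp_h(cn)$ and $\exp_h(n^d)$ for some $h$, where $\exp_h$ is the $h$-fold exponential.
Moreover, $h$ is computable.
The same holds for the number of letters that a recursion scheme produces within recursion depth $n$, and for the functions on Church-encoded data definable in the simply-typed lambda-calculus.
\end{abstract}

\section{Introduction}

Higher-order recursion schemes model the control flow of programs that pass functions as arguments.
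The trees they generate have decidable MSO theories~\cite{ong}.
Among properties beyond MSO, the best studied is \emph{unboundedness}: does a given letter occur arbitrarily many times on finite branches of the tree?
Hague, Kochems, and Ong~\cite{hko} proved it decidable for safe schemes, and Clemente, Parys, Salvati, and Walukiewicz~\cite{cpsw} for all schemes.
Parys~\cite{counting,diagonal} obtained the optimal complexity using types with flags and markers.
Barozzini, Parys, and Wr\'oblewski~\cite{bpw} showed that for safe schemes a single productivity flag suffices.

These methods replace the number of letters by a quantity that is easier to control, and they lose much precision in doing so.
For instance, if the best derivation in the type system of~\cite{bpw} has value $v$, then the number of letters is only known to lie between $v$ and $\exp_m(v)$, where $m$ is the order.
Thus a program of linear growth and a program of triply exponential growth receive the same answer.
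In this paper we ask \emph{how fast} an unbounded quantity grows.

For tree transducers this is a classical question.
Aho and Ullman~\cite{aho} proved that top-down transducers have polynomial or exponential growth.
Linear growth is decidable for macro tree transducers~\cite{em} and for their compositions~\cite{eim}.
Gallot, Lhote, and Nguy\~{\^e}n~\cite{gln} compute degrees of polynomial growth for MSO set interpretations and related transducers.
Colcombet, Lhote, and Ohlmann~\cite{clo} ask about the structure of higher-order transductions of exponential growth.
In the simply-typed lambda-calculus, the worst-case tower height is known as a function of the order~\cite{beckmann}.
We are not aware of an earlier result that determines the height for a given program, or that excludes intermediate rates between every two consecutive heights, even under the safety assumption.

We prove the following results.
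\begin{itemize}
\item The growth of every higher-order tree transducer is bounded or has an integer \emph{height} $h$: it is at least $\exp_h(cn)$ and at most $\exp_h(n^d)$.
Rates such as $2^{n^{\log n}}$ or $2^{2^{\sqrt n}}$ do not occur.
Neither safety nor determinism is assumed.
\item The height is computable. So for every $h$ one can decide whether the output size is at most $h$-fold exponential.
\item The same holds for the rate at which a recursion scheme is unbounded, and for simply-typed functions on Church numerals and trees.
\end{itemize}

The proof approximates the output size by two quantities, each computed by a transducer of smaller order.
One counts the output produced with little sharing.
The other counts consecutive doublings, as in the criterion for exponential ambiguity of finite automata~\cite{ws}.
We lower the order by removing ground parameters with the help of linear types, following~\cite{ak,cpsw}.
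The idea of selecting one path for each order, used in Lemma~\ref{lem:frame}, comes from the markers of~\cite{counting}.

The difficulty is to show that the two quantities suffice.
In an unsafe term, one function may offer a choice among arbitrarily many ground values.
Uezato~\cite{uezato} used such selectors to generate languages that are not context-sensitive.
With selectors, a large computation may contribute little to either quantity.
Our main technical result rebuilds such a computation into another one, which has many doublings.

\section{Preliminaries}\label{sec:prelim}

A \emph{sort} has the form $\alpha_1\to\dots\to\alpha_k\to\otyp$.
It is \emph{ground}, and has \emph{order} $0$, if $k=0$; otherwise its order exceeds by one the maximal order of the $\alpha_i$.
We use simply-typed lambda-terms with the following constants, interpreted in $\Nat\cup\{-\infty\}$:
\[
\la\,x=x+1,\qquad \lb\,x\,y=\max(x,y),\qquad \lp\,x\,y=x+y,\qquad \lc=0,\qquad \omega=-\infty .
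\]
This gives a \emph{value} to every closed ground term.
If $\lp$ is not used, the value is the quantity studied in~\cite{bpw}: the maximal number of occurrences of $\la$ on a branch of the normal form that ends in $\lc$.
In general, $\lb$ stands for nondeterministic choice and $\omega$ for failure, and $\lp$ allows us to measure the size of a whole output tree.

\paragraph{Transducers.}
A \emph{transducer} $\Gg$ consists of
\begin{itemize}
\item a regular set of finite ranked trees, called the \emph{domain};
\item finitely many sorted \emph{nonterminals}, including a ground starting nonterminal;
\item for every nonterminal $X$ and input letter $\sigma$, a \emph{rule} $\Rr(X,\sigma)$.
This is a closed term of the sort of $X$, which may contain symbols $(Y,i)$ that call a nonterminal $Y$ on the $i$-th child of the current input node.
\end{itemize}
Rules are beta-normal and eta-long.
Thus they have the form $\lambda x_1\dots x_k.\,h\,N_1\dots N_l$, where the body is ground, the head $h$ is a variable, a constant, or a nonterminal call, and the $N_i$ have the same form.
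The \emph{order} of $\Gg$ is the maximal order of a nonterminal; all variables have smaller order.

Unfolding the starting nonterminal on an input tree $t$ gives a finite closed ground term.
We write $\val(t)$ for its value.
The \emph{growth} of $\Gg$ maps $n$ to the maximum of $0$ and of the numbers $\val(t)$, where $t$ is in the domain and $|t|\le n$.

Let $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$.
A function $g$ has \emph{height} $h\in\Nat$ if, for some $c,d>0$ and all large $n$,
\[
\exp_h(cn)\le g(n)\le\exp_h(n^d).
\]
A bounded function has height $-\infty$.
This is our main result.

\begin{theorem}\label{thm:main}
The growth of every transducer of order $m$ has a height in $\{-\infty,0,\dots,m+1\}$, and this height can be computed from the transducer.
\end{theorem}

\paragraph{Plain transducers.}
It is convenient to remove failures first.
We add a constant $\lf\,x\,y=1+x+y$, and call a transducer \emph{plain} if its only constants are $\lb$, $\lc$, and $\lf$.

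\begin{lemma}\label{lem:plain}
From a transducer of growth $g$ one can compute a plain transducer, of no greater order, whose growth lies between $g$ and $2g$.
\end{lemma}

\begin{proof}
We use the standard annotation by a finite model (cf.~\cite{models}).
Identifying all positive numbers gives a finite model whose ground domain is $\{-\infty,0,1\}$.
A bottom-up automaton computes the denotations of all nonterminals at all input nodes.
We write in every input node the denotations at its children, and take the correctly annotated trees as the new domain.

A \emph{profile} of a sort is a tuple of denotations for its arguments.
Replace every variable and nonterminal by one copy per profile, adjusting the sorts recursively; this preserves orders.
Consider $M=\lambda\vec x.\,h\,\vec N$, a valuation $\eta$ of its free variables, and a profile $\vec d$. Put $\eta'=\eta[\vec x\mapsto\vec d\,]$.
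The translation $M_{\eta,\vec d}$ binds all copies of $\vec x$, and has the following body.
If $h$ is not a constant, take the copy of $h$ for the denotations of $\vec N$ under $\eta'$, and apply it to all terms $(N_i)_{\eta',\vec e}$.
If $h$ is a constant and $h\,\vec N$ does not denote $1$, take $\lc$.
Otherwise, with $N_i'$ the translated arguments, take $\lf\,N_1'\,\lc$ if $h=\la$, take $\lf\,N_1'\,N_2'$ if $h=\lp$ and both arguments denote $1$, and take $\lb\,N_1'\,N_2'$ in the remaining cases.

The translation commutes with substitution, so it performs the same local replacements in the normal form.
By induction on the normal form, a value $v\ge1$ becomes a value between $v$ and $2v-1$, and other values become $0$.
\end{proof}

\section{Narrow runs and diamonds}\label{sec:runs}

In this section we define two functions $L_B$ and $D$ of the input tree, where $B\in\Nat$ is a parameter.
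We first state the properties for which they are designed.

\begin{theorem}\label{thm:key}
For every plain transducer of order $m\ge1$ one can compute a number $B$ such that
\begin{enumerate}
\item[(1)] $L_B(t)\le\val(t)$ and $2^{D(t)}\le\val(t)+1$ for every input $t$;
\item[(2)] $L_B$ and $D$ are the value functions of computable transducers of order at most $m-1$;
\item[(3)] $\val(t)+1\le(L_B(t)+1)^{(4D(t)+3)^{m+1}}$ for every input $t$.
\end{enumerate}
\end{theorem}

Points (1) and (2) are proved in Section~\ref{sec:sound}, and Point (3) in Section~\ref{sec:complete}.
Fix a plain transducer and an input $t$.

\paragraph{The evaluation tree.}
We use the computation tree of the Krivine machine, with environments represented by pointers, as in~\cite{ong,krivine}.
We write $\pa(u)$ for the parent of a node $u$, and $u\preceq v$ if $u$ is $v$ or lies above $v$.
Every node carries a subterm of a rule, taken at some input node.
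The sort and the order of the node are those of this term.
Every node $u$ other than the root has a pointer $\env(u)\prec u$.
The root carries the rule of the starting nonterminal.
The children of a node $u$ carrying $\lambda\vec x.\,h\,N_1\dots N_l$ are as follows.
\begin{itemize}
\item If $h$ is a constant, we call $u$ an $h$-node. Its children carry $N_1,\dots,N_l$. They are \emph{inner nodes}, and their $\env$ is $u$.
\item If $h$ calls a nonterminal, the only child carries the appropriate rule. It is a \emph{rule node}, and its $\env$ is $u$.
\item If $h$ is a variable, let $\beta$ be the first of $u,\env(u),\env^2(u),\dots$ that has $h$ as a parameter, say as the $i$-th one.
The only child $v$ carries the $i$-th argument in the term of $\pa(\beta)$, and $\env(v)=\pa(\beta)$.
We call $v$ a \emph{use}, with \emph{binder} $\bind(v)=\beta$, \emph{index} $i$, and \emph{origin} $(\beta,i)$. We also say that $\beta$ \emph{binds} $v$.
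\end{itemize}
A binder has greater order than the uses it binds.
The tree is finite, and its nodes with constant heads form the normal form of the unfolded term.
A \emph{run} is a nonempty set of nodes, closed under ancestors, that contains at most one child of each $\lb$-node.
Thus $\val(t)$ is the maximal number of $\lf$-nodes in a run.

The \emph{chain} of a use $v$ consists of the nodes $\pa(v),\env(\pa(v)),\dots$ up to, but excluding, $\bind(v)$.
A set of uses is \emph{closed} if together with each use it contains all uses on its chain.
Let $\cl(v)$ be the least closed set containing $v$; the same notation applies to sets of uses.
Finally, $\spn(v)=\{u\mid\bind(v)\preceq u\preceq v\}$.

\begin{lemma}\label{lem:span}
Let $v$ be a use.
\begin{enumerate}
\item[(a)] Every node of $\spn(v)$ has exactly one of three roles: it is inner, it belongs to $\cl(v)$, or it binds exactly one member of $\cl(v)$.
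The spans of the members of $\cl(v)$ lie in $\spn(v)$ and are nested or disjoint.
Every member other than $v$ lies on the chain of the member with the next larger span.
\item[(b)] Let $v$ be ground. Then all ground uses in $\spn(v)$ belong to $\cl(v)$, and no node strictly below $v$ has its $\env$ or its binder in $\spn(v)\setminus\{v\}$.
If $v'$ has the same origin as $v$, then the subtrees rooted at $v$ and $v'$ are isomorphic. The isomorphism preserves terms and pointers, and pointers leaving the subtrees have the same targets.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner nodes on the chain of $v$, together with the spans of the uses on this chain, partition $\spn(v)\setminus\{\bind(v),v\}$.
This gives (a) by induction.
A ground use binds nothing, so the first claim of (b) follows.
The second follows by induction on depth, since $\env(v)$ lies above $\spn(v)$ and $v$ binds nothing.
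Finally, $v$ and $v'$ have the same term and the same pointers, so their subtrees are generated in the same way.
\end{proof}

If $\beta$ binds a member of $\cl(v)$, we call this member the \emph{partner} $U(\beta,v)$.
An \emph{exit} of $\beta$ is a ground use $v\succ\beta$ with $\bind(v)\preceq\beta$ that is the highest such use on its branch.
By Lemma~\ref{lem:span}, if $v$ is ground and $U(\beta,v)$ exists, then $U(\beta,v)=U(\beta,v')$ for the exit $v'\preceq v$ of $\beta$.

\paragraph{The two quantities.}
The \emph{width} of a set of uses is the maximal number of its members that have a common binder.
For a run $\rho$, let $\cl_0(\rho)$ be the least closed set containing all ground uses of $\rho$.
The \emph{width of $\rho$} is the width of $\cl_0(\rho)$.
Thus the uses counted at a node $\beta$ are the partners $U(\beta,v)$, for the exits $v$ of $\beta$ that lie in $\rho$.
Let $L_B(t)$ be the maximal number of $\lf$-nodes in a run of width at most $B$.

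A \emph{diamond run} is a run in which every node has a \emph{phase}: idle, forked, or side.
The root is idle, and the following \emph{phase rules} hold, where only children in the run are considered.
\begin{itemize}
\item An idle node has no child, or has one idle child, or is an $\lf$-node with one forked and one side child. In the last case it is a \emph{fork}.
\item A forked node has one child. This child is forked, or it is an idle ground use, called a \emph{meet}.
\item A side node has one child, which is a side node, or it is a ground use without children, called a \emph{stop}.
\end{itemize}
Additionally, every origin must have equally many meets and stops.
The idle and forked nodes form the \emph{main branch}, and every fork starts one \emph{side branch}.
Let $D(t)$ be the maximal number of meets in a diamond run.

\begin{example}\label{ex:selector}
Consider unary inputs, and the following rules, written without eta-expansion and with $Z',W'$ denoting calls on the child:
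\[
Z=\lambda s.\,s\,(\lambda x.\,s\,(\lambda y.\,W'\,s\,(\lf\,x\,y))),\qquad
W=\lambda s\,z.\,Z'\,(\lambda k.\,\lb\,(k\,z)\,(s\,k)).
\]
The parameter $s$ is a selector: it passes to its argument any of the ground values built so far.
Each round selects two values, joins them by $\lf$, and adds the result to the selector.
At the leaf, let one selected value be evaluated.

A run may build a complete binary tree level by level, never selecting a value twice.
Such a run has large width and doubles nothing.
There is, however, another run in which both selections of each round return the newest value, and this one yields many meets.
In general the selected object may also determine how many rounds follow, so changing a selection may destroy the rest of the run.
Section~\ref{sec:complete} deals with this problem.
\end{example}

\section{Soundness and order reduction}\label{sec:sound}

Clearly $L_B(t)\le\val(t)$. The rest of Point (1) is contained in the next lemma.

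\begin{lemma}\label{lem:diamond}
Every diamond run has width at most $2$. If there is one with $k$ meets, then $2^k\le\val(t)+1$.
\end{lemma}

\begin{proof}
By the phase rules, forks and meets alternate on the main branch: $e_1\prec v_1\preceq e_2\prec\dots\prec v_k$.
Let $v_i'$ be the stop of the side branch starting at $e_i$.
By Lemma~\ref{lem:span}(b), no use strictly below $v_i$ has the origin of $v_i$.
So the meets have different origins, and $v_i'$ shares its origin with $v_{\pi(i)}$ for a permutation $\pi$ with $\pi(i)\ge i$.
Hence $\pi$ is the identity.
The subtrees at $v_i$ and $v_i'$ are therefore isomorphic, and the value at $e_i$ exceeds twice the value at $v_i$.
This gives the inequality.

For the width we show that every node $\beta$ has at most two exits in the run.
If $\beta$ is a side node, it has at most one.
Otherwise it has at most one exit on the main branch.
Suppose that it has an exit $v$ on the $i$-th side branch.
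Then $\beta\preceq e_i$, and $\beta$ has no exit at or above $e_i$.
Moreover $\bind(v_i')\preceq\beta$: this is clear if $v=v_i'$, and otherwise this binder lies on the main branch and outside $\spn(v)$.
So the exit of $\beta$ on the main branch lies strictly below $e_i$ and at or above $v_i$.
This determines $i$.
\end{proof}

A \emph{specification} consists of a finite set of labels, some of which are \emph{counted}, a label for the root, and two kinds of conditions on labelled runs.
The first relates the term and the label of a node to the labels of its children in the run.
The second restricts the multiset of pairs (index, label) of the ground uses bound by a node.
Both kinds see terms only as subterms of rules, without the input position.
Arbitrary runs with $\lf$-nodes counted are described by a specification, and so are diamond runs with meets counted.
Hence Point (2) follows from Lemma~\ref{lem:diamond} and the next lemma.

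\begin{lemma}\label{lem:reduce}
Given a plain transducer of order $m\ge1$, a specification, and $B\in\Nat$, one can compute a transducer of order at most $m-1$, with the same domain, whose value is the maximal number of counted nodes in a correctly labelled run of width at most $B$.
\end{lemma}

\begin{proof}
We first make the uses from $\cl_0(\rho)$ syntactically linear, and then delete the ground parameters.

A \emph{shape} of sort $\alpha_1\to\dots\to\alpha_k\to\otyp$ is a label together with a list of at most $B$ \emph{slots} $(i,\sigma)$, where $\sigma$ is a shape of sort $\alpha_i$.
A slot is \emph{ground} if $\alpha_i=\otyp$.
We require the ground slots to satisfy the condition of the second kind.
Each sort has finitely many shapes.
A term taken at a shape has one \emph{linear} parameter for every slot, and one \emph{ordinary} parameter for every non-ground $\alpha_i$ and every shape of sort $\alpha_i$.
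Nonterminals get one copy per shape.

Consider $M=\lambda\vec x.\,h\,\vec N$, a shape $\tau$, and a set $\Delta$ of linear copies of free variables of $M$.
Let $\Delta'$ consist of $\Delta$ and the linear parameters of $\tau$.
The term $[M]_{\tau,\Delta}$ binds the parameters of $\tau$.
Its body combines by $\lb$ all the following options whose labels obey the specification, and is $\omega$ if there are none.
The body is preceded by $\la$ if the label of $\tau$ is counted.
\begin{itemize}
\item Take no child. This requires $\Delta'=\emptyset$, and the option is $\lc$.
\item If $h$ is a constant, choose the children to be taken (one if $h=\lb$), their shapes $\sigma_i$, and a partition of $\Delta'$ into sets $\Delta_i$. The option is the $\lp$-sum of the terms $[N_i]_{\sigma_i,\Delta_i}$.
\item Otherwise choose a shape $\sigma$, and a copy $h'$ of $h$ at this shape that is a nonterminal, an ordinary parameter, or a member of $\Delta'$.
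Partition $\Delta'\setminus\{h'\}$ into sets $\Delta_j$, one for each slot $(i_j,\sigma_j)$ of $\sigma$.
The option is $h'$ applied to the terms $[N_{i_j}]_{\sigma_j,\Delta_j}$ and to the ordinary arguments $[N_i]_{\sigma',\emptyset}$.
\end{itemize}
Parts of these partitions may be empty. Rules are translated with $\Delta=\emptyset$.

Take a correctly labelled run $\rho$ of width at most $B$.
Give each node the shape listing the members of $\cl_0(\rho)$ that it binds, and the set $\Delta$ corresponding to those members on whose chains it lies.
As $\cl_0(\rho)$ is closed, $\Delta$ is empty at the uses outside it.
So $\rho$ determines a choice of options whose value is the number of counted nodes.

Conversely, a choice of options avoiding $\omega$ traces a labelled run.
By induction from the leaves, every member of the set $\Delta'$ of a node is called exactly once.
Indeed, it is called at this node, or passed to one inner child, or passed to one slot of the child; in the last case the induction hypothesis applies to that slot and then to its unique use.
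So the ground uses are exactly as the shapes declare, and the labelling is correct.
The uses of linear parameters form a closed set containing all ground uses, so the width is at most $B$.
Thus the new transducer has the required value.

Now delete the parameters of all ground slots.
Replace their occurrences by $\lc$, and in every application move the arguments for ground slots outside, adding them to the result by $\lp$.
This lowers the order of every non-ground sort.

To see that the value is preserved, we define relations $F\sim^n G$ between old and new denotations at each shape, for $n\in\Nat\cup\{-\infty\}$.
The relation holds if
\[
F(\text{old arguments})=G(\text{new arguments})+n+\textstyle\sum_j n_j
\]
whenever the ordinary arguments are related by $\sim^0$, the arguments for each non-ground slot $j$ are related by $\sim^{n_j}$, and the old argument for each ground slot $j$ is $n_j$.
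Suppose that nonterminals and ordinary variables are related by $\sim^0$, and that each $y\in\Delta$ is related by $\sim^{n_y}$ (or has old value $n_y$, if it is deleted).
Then the two versions of $[M]_{\tau,\Delta}$ are related by $\sim^{n}$ for $n=\sum_{y\in\Delta}n_y$.
This follows by induction on $M$: every option distributes $\Delta'$ without repetition, so its old value is its new value plus $\sum_{y\in\Delta'}n_y$, and this summand is the same for all options.
Induction on the input finishes the proof.
\end{proof}

\section{Completeness}\label{sec:complete}

We now prove Point (3). The plan is as follows.
If $\val(t)$ is much larger than $L_B(t)$, then some branch contains many \emph{crowded} ground uses.
A crowded use is one of many similar exits of the same node.
We redirect one of the other exits to its origin, which creates a meet.
To ensure that successive redirections do not undo each other, we protect some \emph{checkpoints} on the branch.

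\subsection{Frames}

A \emph{frame} in a run consists of a closed set $\Psi$ of uses and a set of \emph{big} nodes.
We require that all big uses belong to $\Psi$, and that a node which is not big binds no big use and at most $m$ members of $\Psi$.
A node $u$ is \emph{anchored} if all uses among $u,\env(u),\env^2(u),\dots$ belong to $\Psi$.
Anchored nodes will survive redirections, and redirections will be possible at nodes that are not big.

\begin{lemma}\label{lem:frame}
Let $r\ge1$, and let $P$ be a set of at least $r^{m+1}$ nodes on a path from the root.
Then there are a frame in this path and $r$ nodes of $P$, none of them big, such that for any two of them, $q\prec q'$, some anchored node $u$ satisfies $q\preceq u\preceq q'$.
\end{lemma}

\begin{proof}
We may assume $r\ge2$.
The \emph{$j$-parent} of a node $u$ is $\env(u)$ if $u$ is a use of order less than $j$, and $\pa(u)$ otherwise.
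This arranges the path into a tree, the \emph{$j$-tree}.
Let $V_j(u)$ be the set of ancestors of $u$ in this tree, including $u$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $v$ is a use of order at least $j$, then $V_j(v)$ contains the chain of $v$, $\bind(v)$, and $\env(v)$.
Moreover, all uses of order at most $j$ in $V_j(v)\cap\spn(v)$ belong to $\cl(v)$.
\end{itemize}
It is proved by induction on the span.
From a node $w$ of the chain, $j$-parents lead to $\env(w)$, either directly or by the induction hypothesis.
They finally reach $\bind(v)$, which has order greater than $j$ and $j$-parent $\env(v)$.

For $Q\subseteq P$, let $\Phi_j(Q)$ be the least closed set containing the uses of order less than $j$ from all $V_j(p)$ with $p\in Q$.
We try to build sets $P_j\subseteq P$ such that $|P_j|\ge r^{m+1-j}$ and $\Phi_j(P_j)$ has width at most $j$, starting with $P_0=P$.
Given $P_j$ with $j<m$, let $w(p)$, for $p\in P_j$, be the lowest use of order $j$ in $V_j(p)$, or the root if there is none.

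Suppose first that no $r$ nodes $w(p)$ are pairwise incomparable in the $j$-tree.
Then there is a node $w$ such that $w(p)\in V_j(w)$ for at least $|P_j|/r$ nodes $p$. These form $P_{j+1}$.
Since $V_{j+1}(p)\subseteq V_j(p)$, the set $\Phi_{j+1}(P_{j+1})$ is contained in $\Phi_j(P_j)\cup\cl(W)$, where $W$ is the set of uses of order $j$ in $V_j(w)$.
By $(*)$, for $w'\prec w''$ in $W$ either $w'\in\cl(w'')$ or the two spans are disjoint.
So $\cl(W)$ has width at most $1$ by Lemma~\ref{lem:span}(a), and $P_{j+1}$ is as required.
If we reach $P_m$, take $\Psi=\Phi_m(P_m)$ and no big nodes.
All uses have order less than $m$, so all nodes of $P_m$ are anchored, and we are done.

Otherwise, for some $j$, there are $p_1,\dots,p_r\in P_j$ such that the nodes $w(p_i)$ are pairwise incomparable in the $j$-tree.
Let $S$ be the set of their proper ancestors in this tree.
No $p_i$ lies in $S$, and $V_j(p_i)\cap V_j(p_l)\subseteq S$ for $i\ne l$.
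Let $\Psi$ consist of $\Phi_j(P_j)$ and all uses in $S$.
Let the big nodes be the nodes of $S$ of order greater than $j$.
A use in $S$ either has order less than $j$ and lies in $\Phi_j(P_j)$, or by $(*)$ has its chain in $S$ and has a big binder.
So we have a frame, and no $p_i$ is big.

It remains to find anchored nodes.
The \emph{$\Psi$-parent} of $u$ is $\env(u)$ if $u\in\Psi$, and $\pa(u)$ otherwise.
Let $T(u)$ be the highest use outside $\Psi$ among $u$ and its $\Psi$-ancestors.
It is undefined exactly when $u$ is anchored.
By $(*)$, the $\Psi$-ancestors of $p_i$ lie in $V_j(p_i)$.
Since all uses in $S$ belong to $\Psi$, those values $T(p_i)$ that are defined are pairwise different.

On the other hand, $T(u)=T(\pa(u))$ whenever both are defined.
This is clear for $u\notin\Psi$.
If $u\in\Psi$ has binder $\gamma$, then $T(u)=T(\pa(\gamma))$, and $T(\pa(u))=T(\gamma)$ because $\Psi$ is closed. So the claim follows by induction on depth.
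Hence $T$ is undefined somewhere between any two of the $p_i$, endpoints included.
\end{proof}

\subsection{Crowded uses}

A \emph{decorated run} is a diamond run with a frame, a set of \emph{pending} ground uses on the main branch strictly below all meets, and a set of anchored nodes on the main branch, called \emph{checkpoints}.
An \emph{event} is a meet, a pending use, or the binder of one of these.
For every checkpoint we require an event that lies at or above it, and strictly below the preceding checkpoint, if there is one.

We record this information in \emph{labels} from a fixed finite set.
A label consists of a phase and the bits \emph{meet}, \emph{stop}, \emph{in $\Psi$}, \emph{big}, \emph{checkpoint}, \emph{event}, \emph{seen}, and \emph{linear}.
The last bit will mark the uses that must be neither lost nor duplicated.
The requirement on checkpoints is expressed by the \emph{checkpoint rules}: all checkpoints are seen, and a node of the main branch is seen if and only if it is an event, or its parent is seen and is not a checkpoint.

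Fix a node $\beta$ of the evaluation tree.
A use strictly below $\beta$ is \emph{outer} if its binder is at or above $\beta$, and \emph{local} otherwise.
A \emph{sketch at $\beta$} is the part of a run at and below $\beta$, with labels and a distinguished node $v$, that satisfies the conditions below.
They refer to the bits of the labels, and all uses mentioned in them are strictly below $\beta$.
\begin{itemize}
\item[(S1)] The labels of every node and its children obey the phase rules and the checkpoint rules.
\item[(S2)] If a use is in $\Psi$, or is linear, then so are the uses on its chain.
Big uses are in $\Psi$. Uses in $\Psi$ are linear, and so are all ground uses other than $v$.
\item[(S3)] Every node other than $\beta$ binds equally many meets and stops of each index.
If it is an event, then it is a meet or binds a meet.
If it is not big, then it binds no big use, at most $m$ uses in $\Psi$, and at most $m+3$ linear uses.
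\item[(S4)] The node $v$ is a stop and an exit of $\beta$. The partner $U(\beta,v)$ exists and is not linear. All local members of $\cl(v)$ are linear.
\end{itemize}

The \emph{type} of a use in a sketch consists of its sort, its index, its label, the \emph{multiset} of types of the linear uses it binds, and the \emph{set} of types of the other uses it binds.
By (S3) and induction on sorts, the types of uses that are not big come from a finite set, which is computable from the transducer alone.
This covers $U(\beta,v)$, by (S2) and (S4).

The \emph{colour} $\chi(\beta,z)$ of an exit $z$ of $\beta$ is the set of types of $U(\beta,v)$ in all sketches at $\beta$ whose distinguished node $v$ has the same origin as $z$.
Intuitively, it lists the ways in which an argument passed to $\beta$ can behave while leading a side branch to the origin of $z$.
Let $K$ be a computable bound on the number of colours, independent of $t$, and put
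\[
B=1+(m+3)K .
\]

For $y\prec z$, we say that $z$ is \emph{crowded at $\beta$ below $y$} if $z$ is an exit of $\beta$ and there are $m+3$ further exits $v_1,\dots,v_{m+3}$ of $\beta$ such that
\begin{itemize}
\item $\chi(\beta,v_j)=\chi(\beta,z)$ for all $j$;
\item the partners $U(\beta,v_j)$ exist and are pairwise different;
\item the path to each $v_j$ leaves the path to $z$ in an $\lf$-node at or below $y$.
\end{itemize}

\begin{lemma}\label{lem:stages}
There are nodes $z_0\prec z_1\prec\dots\prec z_k$, where $z_0$ is the root and each further $z_i$ is crowded at some node below $z_{i-1}$ in the above sense, such that $\val(t)+1\le(L_B(t)+1)^{k+1}$.
\end{lemma}

\begin{proof}
Fix a run $\rho$ with $\val(t)$ many $\lf$-nodes, and let $N(y)$ count those at or below $y$.
For $y\in\rho$, let $\rho_y$ consist of the path to $y$ and the part of $\rho$ below $y$, without the subtrees rooted at the uses $z$ that are crowded at $\beta$ below $y$ for some $\beta$.

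The run $\rho_y$ has width at most $B$.
Indeed, a node $\beta$ has at most one exit on the path to $y$.
If its exits in $\rho_y$ strictly below $y$ gave more than $(m+3)K$ partners, then $m+4$ of these exits would have the same colour and different partners.
Different exits are incomparable, and a run branches only in $\lf$-nodes, so these exits would be crowded.

Hence $\rho_y$ has at most $L_B(t)$ many $\lf$-nodes, and at most $L_B(t)+1$ maximal subtrees were removed.
If none was removed, then $N(y)\le L_B(t)$.
Otherwise $N(y)+1\le(L_B(t)+1)(N(z)+1)$ for the root $z$ of one of them.
It remains to iterate, starting from the root.
\end{proof}

Note that ``below $y$'' restricts only $z$ and the branching nodes. The node $\beta$ may lie above $y$, as happens in Example~\ref{ex:selector}.

\subsection{Creating a meet}

Consider a decorated run with pending uses $z_1\prec\dots\prec z_r$.
Let $z_0$ be its last meet, or the root if there are no meets.
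The run is \emph{good} if every $z_i$ is crowded at $\beta_i$ below $z_{i-1}$, for some node $\beta_i$ that is not big.

\begin{lemma}\label{lem:exchange}
If there is a good decorated run with $r\ge1$ pending uses, then there is one with $r-1$ pending uses and the same number of checkpoints.
\end{lemma}

\begin{proof}
Write $z=z_1$ and $\beta=\beta_1$.

\emph{Step 1: two sketches.}
Remove everything strictly below $z$, and call the removed part the \emph{tail}.
What remains is a diamond run $\rho^-$.
By Lemma~\ref{lem:diamond}, the node $\beta$ binds at most $m+2$ members of $\Psi\cup\cl_0(\rho^-)$.
So among the exits witnessing that $z$ is crowded there is one, $v$, whose partner $U=U(\beta,v)$ lies outside this set.

Add the path to $v$ as a new side branch with stop $v$.
Make the nodes strictly between the new fork and $z$ forked, and make $z$ a meet.
Declare linear the members of $\Psi\cup\cl_0(\rho^-)$ and the local members of $\cl(v)$.
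The part at and below $\beta$ is then a sketch $\rho$.
Indeed, the new ground uses other than $v$ are local, since $v$ is an exit, and they belong to $\cl(v)$.
The new meet and the new stop are outer.
Finally, by Lemma~\ref{lem:span}(b), no node of $\rho$ other than $\beta$ binds a pending use.

Since $\chi(\beta,v)=\chi(\beta,z)$, there is a sketch $\rho'$ at $\beta$ whose distinguished node $v'$ has the origin of $z$, and in which $U'=U(\beta,v')$ has the same type as $U$ has in $\rho$.

\emph{Step 2: gluing.}
We follow $\rho$, but let $U$ behave like $U'$.
Formally, we build from the top a set $\sigma$ of nodes at and below $\beta$, and a map $\src$ from $\sigma$ to the disjoint union of $\rho$ and $\rho'$.
A node $u$ is called a \emph{copy} of $\src(u)$, and gets its label.
The node $\beta$ is a copy of $\beta$ in $\rho$.
A node $u$ gets the children corresponding to those of $\src(u)$.
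For such a child $w$, let $w^\circ$ be the corresponding child of $\src(u)$.
We maintain two invariants.
\begin{itemize}
\item[(I1)] The nodes $w$, $w^\circ$, and $\src(w)$ carry the same term and are of the same kind: inner node, rule node, local use, or outer use.
If they are uses, then $w^\circ$ and $\src(w)$ have the same type. Otherwise $\src(w)=w^\circ$.
\item[(I2)] If $w$ is an outer use, then $\src(w)$ has the origin of $w$. Otherwise $\src(\env(w))=\env(\src(w))$.
\end{itemize}
It remains to define $\src(w)$ for a use $w$.
By the invariants, the searches for the binders of $w$ and $w^\circ$ proceed in parallel, and they coincide after reaching $\beta$ or passing an outer use.
So there are two cases.
\begin{itemize}
\item Both $w$ and $w^\circ$ are outer, and have the same origin.
Put $\src(w)=U'$ if $w^\circ$ is the node $U$ of $\rho$, and $\src(w)=w^\circ$ otherwise.
\item Both are local, and $w^\circ$ is bound by $\src(\gamma)$, where $\gamma=\bind(w)$.
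By (I1) for $\gamma$, there is a type-preserving map from the uses bound by $\src(\gamma)$ to the uses bound by $\gamma^\circ$ that is a bijection on the linear ones.
Fix one such map for each $\gamma$, and let $\src(w)$ be the image of $w^\circ$.
Then $\env(\src(w))=\pa(\gamma^\circ)=\src(\env(w))$.
\end{itemize}
The invariants are preserved. The construction ends because the evaluation tree is finite.
Since $w$ has the label of $w^\circ$, the set $\sigma$ satisfies (S1).

\emph{Step 3: local linear uses.}
Call a node other than $\beta$ \emph{rigid} if it is an inner node, a rule node, or a linear local use.
We claim that, for every $u\in\sigma$, the map $\src$ is a bijection from the rigid nodes with $\env$ equal to $u$ onto the rigid nodes with $\env$ equal to $\src(u)$.
This gives \emph{unique lifting}: a sequence $o_0,o_1,\dots,o_n$ in a sketch, where $o_i$ is rigid and $\env(o_i)=o_{i-1}$ for $i\ge1$, lifts to $\sigma$ in exactly one way from each copy of $o_0$.

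We prove the claim by induction from the leaves.
It is clear for inner and rule nodes.
The uses with $\env$ equal to $u$ are those bound by the child $\gamma$ of $u$.
Let $o$ be a linear use bound by $\src(\gamma)$.
By (S2) its chain is rigid, so by the induction hypothesis it lifts uniquely from $\gamma$.
Hence exactly one use $w$ bound by $\gamma$ has $w^\circ=o$.
Composing with the bijection fixed for $\gamma$ proves the claim.

In particular, $w\mapsto w^\circ$ is a bijection between the linear uses bound by $\gamma$ and those bound by $\src(\gamma)$, and it preserves indices and labels.
All uses counted in (S3) are linear, so $\sigma$ satisfies (S3).
It also inherits the first sentence of (S2), since $\src$ maps the chain of $w$ to the chain of $w^\circ$, as far as these lie below $\beta$.

\emph{Step 4: outer uses.}
Call a node $o$ of $\rho$ \emph{firm} if all uses strictly below $\beta$ among $o,\env(o),\dots$ are linear.
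Anchored nodes and linear outer uses are firm.
By induction on depth, every firm node $o$ has exactly one copy.
This is clear for $\beta$.
If $o$ is an outer use, then $\pa(o)$ is firm by (S2); as $o\ne U$, the copies of $o$ are the children of the copies of $\pa(o)$.
Otherwise $o$ is rigid and $\env(o)$ is firm, so Step 3 applies.

Next, no linear outer use of $\rho'$ has a copy.
Suppose that $w$ is a highest such copy.
Since $U'$ is not linear, $\src(w)=w^\circ$, so $\src(\pa(w))$ lies in $\rho'$.
Follow $\env$ from $\pa(w)$.
By (I2) we stay among copies of nodes of $\rho'$, and thus avoid $\beta$, until we reach an outer use.
Its source lies on the chain of $w^\circ$, so it is linear. This contradicts the choice of $w$.
Consequently, $\src$ is a bijection between the linear outer uses of $\sigma$ and those of $\rho$, preserving origins and labels.
Let $\tilde z$ be the copy of $z$.

Finally, $v'$ has a copy.
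By (S4) the chain of $U$ is rigid, so it lifts from $\beta$, and therefore $U'$ has a copy.
Let $U'=u_0\prec\dots\prec u_n=v'$ be the outer members of $\cl(v')$.
Their spans contain $\beta$.
By Lemma~\ref{lem:span}(a), the node $u_i$ lies on the chain of $u_{i+1}$, and the part of this chain below $u_i$ consists of inner nodes and local members of $\cl(v')$.
That part is rigid by (S4).
So a copy of $u_i$ gives a copy of $u_{i+1}$.

\emph{Step 5: the new run.}
In $\rho^-$, replace the part at and below $\beta$ by $\sigma$.
The phase rules hold, and the main branch ends in the idle leaf $\tilde z$.
So there are equally many meets and stops in total.
By Steps 3 and 4, every origin has equally many meets and stops if we disregard the meet $\tilde z$ and the copies of $v$ and $v'$.
Hence there is exactly one such copy. It is a copy of $v'$, so it has the origin of $\tilde z$.
We thus have a diamond run.

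Attach the tail below $\tilde z$, using the isomorphism of Lemma~\ref{lem:span}(b).
Pointers from the tail avoid $\spn(z)\setminus\{z\}$, so chains and binders in the tail are preserved.
Together with Steps 3 and 4, this shows that the labels describe a frame.
As checkpoints we take the old ones, replacing those in $\rho$ and in the tail by their unique copies.
They are anchored, by (I2).
The checkpoint rules hold along the whole main branch.
Every node whose event bit is set is still an event: inside $\sigma\setminus\{\beta\}$ by (S3), and elsewhere because its meet or pending use has been preserved.
So the checkpoints are separated by events as required. (Further nodes of $\sigma$ may have the checkpoint bit, which does no harm.)

It remains to check that the images of $z_2,\dots,z_r$ are crowded.
For $i\ge2$, the node $z_i$ and its witnessing exits lie below $z$, and we move them by the isomorphism.
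Since $z_i$ is an exit of $\beta_i$, we have $\beta_i\notin\spn(z)$.
If $\beta_i$ lies below $z$, then the isomorphism preserves its exits, partners, and colours.
Otherwise $\beta_i$ lies above $\spn(z)$ and stays in place.
The moved exits are still exits, because ground uses in $\spn(\tilde z)$ have their binders in $\spn(\tilde z)$.
They keep their origins, hence their colours.
The partner of such an exit $x$ lies in $\cl(x)\setminus\cl(z)$.
This set is generated by chains avoiding $\spn(z)\setminus\{z\}$, so it is preserved, and different partners remain different.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}(3)]
Take $z_0,\dots,z_k$ from Lemma~\ref{lem:stages}, where $z_i$ is crowded at $\beta_i$ below $z_{i-1}$.
It suffices to show that $k<(4D(t)+3)^{m+1}$, and we may assume $k\ge1$.
We have $\beta_i\in\spn(z_i)$. Since $z_i$ is an exit, $\beta_i\notin\spn(z_l)$ for $l<i$.
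In particular the nodes $\beta_i$ are different.

Apply Lemma~\ref{lem:frame} to these nodes and the path to $z_k$, with $r=\lfloor k^{1/(m+1)}\rfloor$.
Let $q_1\prec\dots\prec q_r$ be the selected nodes.
Regard the path as a diamond run with all nodes idle, and let the pending uses be those $z_i$ whose $\beta_i$ is selected.

For every $l<r$, the span of some pending use contains exactly one of $q_l$ and $q_{l+1}$.
An endpoint of this span is then an event $e$ with $q_l\prec e\preceq q_{l+1}$.
For $1\le l\le(r-1)/2$, choose as a checkpoint an anchored node $u$ with $q_{2l}\preceq u\preceq q_{2l+1}$.
This gives a good decorated run.

Applying Lemma~\ref{lem:exchange} $r$ times, we obtain a decorated run with $\lfloor(r-1)/2\rfloor$ checkpoints and no pending uses.
It has at least as many events as checkpoints, and each meet accounts for two events.
Thus $\lfloor(r-1)/2\rfloor\le2D(t)$, so $r\le4D(t)+2$ and $k<(r+1)^{m+1}\le(4D(t)+3)^{m+1}$.
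\end{proof}

\section{The algorithm}\label{sec:algorithm}

The algorithm is recursive in the order. At every level it first applies Lemma~\ref{lem:plain}, which does not change the height.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=0$.
There are no variables, so the evaluation tree is the unfolding of an acyclic graph, whose vertices are subterms of rules taken at input nodes.
This graph is MSO-definable in $t$ and has at most $C$ vertices per input node, for a constant $C$.
For vertices $x,y$ that are whole rules, write $x\Rightarrow y$ if $x$ reaches an $\lf$-vertex both of whose children reach $y$.
Let $\delta(x)$ be the maximal number of steps in a $\Rightarrow$-sequence from $x$, and let $D_0(t)$ be this number for the starting vertex.

The function $\delta$ does not increase along paths.
In a run from $x$, a rule vertex $y$ with $\delta(y)=\delta(x)$ occurs at most once, as otherwise $x\Rightarrow y$.
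So at most $C|t|$ nodes of this run lie outside the subtrees rooted at rule vertices with smaller $\delta$.
By induction,
\[
2^{D_0(t)}\le\val(t)+1\le(C|t|+1)^{D_0(t)+1}.
\]
Let $E(t)$ be the maximal number of input nodes in which a single path from the starting vertex visits an $\lf$-vertex.
Then $E(t)\le\val(t)<2^{C\cdot E(t)}$.

A $\Rightarrow$-sequence strictly descends in $t$.
Therefore each of $D_0(t)$ and $E(t)$ is the maximal size of a set $Z$ of input nodes satisfying a fixed MSO formula.
For such a formula, the pairs $(|t|,|Z|)$ with $t$ in the domain form an effectively semilinear set, by Parikh's theorem.
So the maximum of $|Z|$ over $|t|\le n$ is either bounded or at least linear in $n$, and we can decide which.
If $D_0$ is unbounded, the height is $1$.
If $D_0$ is bounded and $E$ is not, the height is $0$.
If $E$ is bounded, the height is $-\infty$.

Let $m\ge1$.
By Theorem~\ref{thm:key}(2) and induction, the growths of $L_B$ and $D$ have computable heights $h_L,h_D\le m$.
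We claim that the height of the given transducer is
\[
h=\max(h_L,\,h_D+1).
\]
The lower bound follows from Point (1).
If $D$ is bounded, Point (3) bounds the value by a polynomial in $L_B$, which gives the upper bound.
Otherwise $h\ge1$, and for $|t|\le n$ both $D(t)$ and $\log_2(L_B(t)+1)$ are at most $\exp_{h-1}(n^{O(1)})$.
By Point (3), the same holds for $\log_2(\val(t)+1)$.
\end{proof}

The range of heights cannot be reduced.
For $m\ge2$, start with the Church numeral $2$ of order $m$ at the leaf of a unary input, and at each further node compose the previous result with itself.
Apply the outcome to numerals $2$ of orders $m-1,\dots,2$, then to $\lambda x.\,\lp\,x\,x$, and then to $\la\,\lc$.
On the input with $n+1$ nodes the value is $\exp_{m+1}(n)$.
Similar examples give heights $1$ and $2$ at orders $0$ and $1$.

\subsection{Recursion schemes}

Consider a recursion scheme over $\la,\lb,\lc$, as in~\cite{bpw}.
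Its $n$-th \emph{approximant} is obtained by unfolding the nonterminals to depth $n$, and replacing the remaining ones by terms $\lambda\vec x.\,\omega$.
Let $g(n)$ be the value of this approximant, or $0$ if that is $-\infty$.
Every finite branch of the generated tree appears in some approximant, so the scheme is unbounded exactly when $g$ is.

\begin{corollary}
For every recursion scheme, safe or not, the function $g$ has a height, and this height is computable.
\end{corollary}

\begin{proof}
Take the transducer on unary inputs that uses the eta-expanded rules of the scheme in unary nodes, and $\lambda\vec x.\,\omega$ in the leaf.
\end{proof}

\subsection{Simply-typed functions}

Let $T_\Gamma$ be the sort of Church encodings of trees over a ranked alphabet $\Gamma$, and let $T_\Gamma[\alpha]$ be obtained from it by substituting $\alpha$ for $\otyp$.
A closed constant-free term of sort $T_\Gamma[\alpha]\to T_{\Gamma'}$ defines a function on trees.
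For numerals, this notion of definability goes back to Fortune, Leivant, and O'Donnell~\cite{flo}.

\begin{corollary}
For every such term $F$, the maximal output size on inputs of size at most $n$ has a height, and this height is computable from $F$.
\end{corollary}

\begin{proof}
One nonterminal computes the Church encoding of the input.
The starting rule applies $F$ to this encoding, and instantiates every output constructor by a term that adds $1$ to the sum of its arguments.
After normalising the rules we have a transducer whose value is the output size.
\end{proof}

We leave two questions open.
The first is whether the optimal exponent $d$ at the top of the tower can be computed for every height.
The second is whether Theorem~\ref{thm:main} extends to the minimum of the counts of several letters, which would refine simultaneous unboundedness in the same way.

\begin{thebibliography}{99}
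\bibitem{aho} A.~V. Aho and J.~D. Ullman. Translations on a context free grammar. \emph{Information and Control} 19, 1971.
\bibitem{ak} K.~Asada and N.~Kobayashi. On word and frontier languages of unsafe higher-order grammars. ICALP 2016.
\bibitem{bpw} D.~Barozzini, P.~Parys, and J.~Wr\'oblewski. Unboundedness for recursion schemes: a simpler type system. ICALP 2022. arXiv:2204.11023.
\bibitem{beckmann} A.~Beckmann. Exact bounds for lengths of reductions in typed $\lambda$-calculus. \emph{Journal of Symbolic Logic} 66, 2001.
\bibitem{cpsw} L.~Clemente, P.~Parys, S.~Salvati, and I.~Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. LICS 2016.
\bibitem{clo} T.~Colcombet, N.~Lhote, and P.~Ohlmann. Expregular functions. arXiv:2602.21019, 2026.
\bibitem{eim} J.~Engelfriet, K.~Inaba, and S.~Maneth. Linear-bounded composition of tree-walking tree transducers: linear size increase and complexity. \emph{Acta Informatica} 58, 2021.
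\bibitem{em} J.~Engelfriet and S.~Maneth. Macro tree translations of linear size increase are MSO definable. \emph{SIAM Journal on Computing} 32, 2003.
\bibitem{flo} S.~Fortune, D.~Leivant, and M.~O'Donnell. The expressiveness of simple and second-order type structures. \emph{Journal of the ACM} 30, 1983.
\bibitem{gln} P.~Gallot, N.~Lhote, and L.~T.~D. Nguy\~{\^e}n. The structure of polynomial growth for tree automata/transducers and MSO set queries. Preprint, 2025.
\bibitem{hko} M.~Hague, J.~Kochems, and C.-H.~L. Ong. Unboundedness and downward closures of higher-order pushdown automata. POPL 2016.
\bibitem{ong} C.-H.~L. Ong. On model-checking trees generated by higher-order recursion schemes. LICS 2006.
\bibitem{counting} P.~Parys. Intersection types and counting. ITRS 2016. arXiv:1701.05303.
\bibitem{diagonal} P.~Parys. The complexity of the diagonal problem for recursion schemes. FSTTCS 2017.
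\bibitem{krivine} S.~Salvati and I.~Walukiewicz. Krivine machines and higher-order schemes. \emph{Information and Computation} 239, 2014.
\bibitem{models} S.~Salvati and I.~Walukiewicz. Using models to model-check recursive schemes. \emph{Logical Methods in Computer Science} 11, 2015.
\bibitem{uezato} Y.~Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.
\bibitem{ws} A.~Weber and H.~Seidl. On the degree of ambiguity of finite automata. \emph{Theoretical Computer Science} 88, 1991.
\end{thebibliography}

\end{document}
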